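\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\setlist[enumerate]{label=\normalfont(\alph*)}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\d}{\mathop{}\!d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\allowdisplaybreaks

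\begin{document}

\title[Backward Uniqueness and Integrated Osgood Regularity]{Backward Uniqueness for Parabolic Equations under Integrated Osgood Regularity in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove backward uniqueness and conditional stability for parabolic problems given by symmetric forms whose time dependence satisfies Osgood's condition or an $L^q$-version of it. For operators in divergence form this removes all regularity in space from results of Del Santo, Prizzi and their coauthors, and it applies on every open set. For each $q \in [1,\infty]$ the condition on the modulus is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with backward uniqueness for non-autonomous parabolic problems
\begin{equation}
	\label{eq:p}\tag{P}
	\dot{u}(t) + \cA(t)u(t) = f(t), \qquad t \in (0,T).
\end{equation}
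Here $\cA(t)\colon V \to V'$ is given by a symmetric coercive form, and $f$ is dominated by terms of lower order in $u$. The problem has \emph{backward uniqueness} if $u(T) = 0$ forces $u = 0$. The main example is
\begin{equation}
	\label{eq:model}
	\partial_t u - \divv(A(t,x)\nabla u + \gamma u) + \beta \cdot \nabla u + \rho u = 0
\end{equation}
with a bounded, Hermitian and uniformly elliptic matrix $A$. The forward problem is well-posed for measurable coefficients. Backward uniqueness needs regularity in time, and we determine how much.

We first recall the known results. Lions and Malgrange~\cite{LM60} proved backward uniqueness for forms that are continuously differentiable in time. Further proofs use logarithmic convexity~\cite{AN67} or the Dirichlet quotient~\cite{BT73,Ghi86}, and they work as long as $\cA$ has an integrable derivative. Being abstract, these results ask nothing of the dependence of $A$ on $x$. The question whether the derivative in time is needed goes back to~\cite{LM60}. Following the elliptic example of Pliś~\cite{Pli63}, Miller~\cite{Mil74} found a counterexample with Hölder continuous coefficients. Mandache~\cite{Man98} reached every exponent below one, as well as finer moduli of continuity.

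Positive results below Lipschitz continuity begin with Del Santo and Prizzi~\cite{DP05}, after related work of Tarama~\cite{Tar97} on elliptic equations. They obtained backward uniqueness on $\IR^d$ if $A$ has a modulus of continuity $\mu$ in time with
\begin{equation}
	\label{eq:osgood}
	\int_0^{1/2} \frac{\d h}{\mu(h)} = \infty,
\end{equation}
and they showed that this Osgood condition cannot be weakened. However, they needed $A$ to be of class $C^2$ in space. This was later reduced to Lipschitz continuity~\cite{DP15}, and by Del Santo, Jäh and Paicu~\cite{DJPa15} to a slightly weaker modulus tied to $\mu$. The stability estimates for log-Lipschitz time dependence in~\cite{DP09,DJPr15} need regularity in space as well. It enters through commutators of $A$ with a Littlewood--Paley decomposition. To our knowledge it has remained open whether Osgood's condition suffices in the setting of Lions and Malgrange, that is, for coefficients that are merely measurable in space or for abstract forms.

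We show that it does. Moreover, the uniform modulus of continuity can be replaced by an integrated one. Let $q \in [1,\infty]$ have the conjugate exponent $q'$ and suppose that $\norm{\cA(\cdot+h) - \cA(\cdot)}_{L^q} \le \mu(h)$. We prove that~\eqref{eq:p} has backward uniqueness if
\begin{equation}
	\label{eq:oq}\tag{$\mathrm{O}_q$}
	h \mapsto \frac{h \abs{\log h}}{\mu(h)} \quad \text{does not belong to} \quad L^{q'}\Bigl( (0,\tfrac12), \frac{\d h}{h \abs{\log h}} \Bigr).
\end{equation}
For $q = \infty$ this is~\eqref{eq:osgood}. For $q = 1$ it says that $\liminf_{h \downarrow 0} \mu(h)/(h\abs{\log h}) = 0$, which allows bounded variation and also discontinuous forms of infinite variation. For $q < \infty$ the result appears to be new even for coefficients that are smooth in space. Whenever~\eqref{eq:oq} fails we give a counterexample with real symmetric coefficients and no lower order terms.

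Our starting point is the method by which Fackler~\cite{Fac18} proved maximal regularity under fractional Sobolev regularity in time. He freezes the operator and estimates the defect $(\cA(t) - \cA(s))u(s)$ in an extrapolation space on which the domains do not move. Once the solution is known to be bounded in time in the corresponding regularity space, the defect is controlled by an \emph{integral} of the differences of $\cA$. We follow this scheme. Estimating the defect in $V'$ is what avoids the commutators. The pointwise bound in $V$, which~\cite{Fac18} obtains by bootstrapping, is not available under~\eqref{eq:oq}. We therefore replace the Dirichlet quotient of~\cite{BT73} by the quotient
\begin{equation*}
	\frac{((1 + \tau \cB)^{-1}u, u)}{\norm{u}^2},
\end{equation*}
where $\cB$ is the frozen operator. In its derivative the defect acts only on $(1+\tau\cB)^{-1}u$, which is bounded in $V$. Other modifications of the Dirichlet quotient have been used for rough lower order terms, see~\cite{Kuk07}. The approximation of the coefficients on a time scale adapted to the frequency is due to Colombini, De Giorgi and Spagnolo~\cite{CDS79} and also underlies~\cite{Tar97,DP05}.

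Sections~\ref{sec:identity} and~\ref{sec:propagation} contain the basic identity and the resulting a priori estimate. The abstract results are Theorems~\ref{thm:bu} and~\ref{thm:stability}. We specialize them to~\eqref{eq:model} in Theorem~\ref{thm:elliptic} and treat quasilinear equations in Section~\ref{sec:quasilinear}. The counterexamples are constructed in Section~\ref{sec:sharpness}.

\section{An Identity for the Resolvent Quotient}\label{sec:identity}

Let $V \hookrightarrow H$ be separable real or complex Hilbert spaces with a dense embedding, and let $V \hookrightarrow H \hookrightarrow V'$ be the associated Gelfand triple. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the inner product of $H$. For operators, $\norm{\cdot}$ is the norm of $\mathcal{L}(V,V')$. We fix constants $0 < \delta \le M$.

\begin{definition}
	A sesquilinear form $b$ on $V$ is \emph{admissible} if it is symmetric and
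	\begin{equation*}
		\delta \norm{v}_V^2 \le b(v,v) \le M \norm{v}_V^2 \qquad \text{for all } v \in V.
	\end{equation*}
	A family $a = (a(t))_{t \in [0,T]}$ of admissible forms is a \emph{non-autonomous admissible form} if $t \mapsto a(t;v,w)$ is measurable for all $v,w \in V$. The associated operators from $V$ to $V'$ are denoted by $\cB$ and $\cA(t)$.
\end{definition}

The operators of two admissible forms differ by at most $M$ in norm. By separability, $\norm{\cA(t) - \cB}$ and $\norm{\cA(t) - \cA(s)}$ are measurable functions of $t$ and of $(t,s)$. From now on $a$ is a non-autonomous admissible form and $m \in L^2(0,T)$ is non-negative.

\begin{definition}\label{def:solution}
	A function $u \in C([0,T];H) \cap L^2(0,T;V)$ with $\dot{u} \in L^2(0,T;V') + L^1(0,T;H)$ is a \emph{solution of~\eqref{eq:p}} if $f \coloneqq \dot{u} + \cA(\cdot)u$ satisfies, for almost all $t$,
	\begin{equation}
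		\label{eq:lower_order}
		\abs{\langle f(t), v \rangle} \le m(t) \bigl( \norm{u(t)}_V \norm{v} + \norm{u(t)} \norm{v}_V \bigr) \qquad \text{for all } v \in V.
	\end{equation}
	If $u(t) \in V \setminus \{0\}$, we call $N(t) \coloneqq \norm{u(t)}_V^2 / \norm{u(t)}^2$ the \emph{frequency} of $u$ at $t$.
\end{definition}

Mollification in time shows that $\norm{u}^2$ is absolutely continuous with derivative $2 \Re \langle \dot{u}, u \rangle$. Since $\abs{\langle f, u \rangle} \le 2m \sqrt{N} \norm{u}^2$, on every interval on which $u$ has no zero we get
\begin{equation}
	\label{eq:energy}
	\frac{\delta}{2} N - \frac{2}{\delta} m^2 \le -\frac{d}{dt} \log \norm{u} \le (M + \delta) N + \frac{1}{\delta} m^2.
\end{equation}
Hence $u$ cannot reach zero as long as $N$ stays integrable. We control $N$ through the following quantity.

\begin{definition}
	Let $b$ be admissible, $\tau > 0$ and $u \in H \setminus \{0\}$. We set
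	\begin{equation}
		\label{eq:wrz}
		w \coloneqq (1 + \tau \cB)^{-1} u \in V, \qquad R \coloneqq \frac{(w,u)}{\norm{u}^2}, \qquad z \coloneqq Ru - w
	\end{equation}
	and call $R$ the \emph{resolvent quotient} of $u$ with respect to $\tau b$.
\end{definition}

Note that $z$ vanishes if $u$ is an eigenvector of $\cB$.

\begin{lemma}\label{lem:algebra}
	With the above notation the following holds.
	\begin{enumerate}
		\item\label{item:monotone} One has $0 < R \le 1$, and $R$ does not decrease if the quadratic form $\tau b$ is replaced by a smaller one.
		\item\label{item:pythagoras} One has $\norm{z}^2 + \tau b(w,w) = R(1-R) \norm{u}^2 \le \frac14 \norm{u}^2$.
		\item\label{item:cross} If $u \in V$, then $\tau b(w,z) = \norm{z}^2$ and $R \ge (1 + \tau b(u,u)/\norm{u}^2)^{-1}$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	By definition $(w,v) + \tau b(w,v) = (u,v)$ for all $v \in V$. In particular $w \neq 0$, and
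	\begin{equation}
		\label{eq:variational}
		R \norm{u}^2 = \norm{w}^2 + \tau b(w,w) = \max_{v \in V} \bigl( 2 \Re (u,v) - \norm{v}^2 - \tau b(v,v) \bigr).
	\end{equation}
	This gives~\ref{item:monotone}. The choice of $R$ means that $(z,u) = 0$. Therefore $\norm{z}^2 = \norm{w}^2 - R^2 \norm{u}^2$, and~\ref{item:pythagoras} follows from~\eqref{eq:variational}. If $u \in V$, then $z \in V$ and
	\begin{equation*}
		\tau b(w,z) = (u - w, z) = ((1-R)u + z, z) = \norm{z}^2.
	\end{equation*}
	For the lower bound we maximize in~\eqref{eq:variational} over the multiples of $u$.
\end{proof}

We now differentiate the resolvent quotient of a frozen form along a solution of the non-autonomous problem.

\begin{proposition}\label{prop:identity}
	Let $u$ be a solution of~\eqref{eq:p} without zeros on a compact interval $I$. Let $b$ be admissible and $\tau\colon I \to (0,\infty)$ absolutely continuous. Define $w$, $R$ and $z$ at each time by~\eqref{eq:wrz}. Then $R$ is absolutely continuous on $I$ and, with $a = a(t)$, almost everywhere
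	\begin{equation}
		\label{eq:identity}
		\norm{u}^2 \dot{R} = \frac{2}{R} \Bigl( a(z,z) + \frac{\norm{z}^2}{\tau} + \Re (a-b)(w,z) \Bigr) - 2 \Re \langle f, z \rangle - \dot{\tau} \, b(w,w).
	\end{equation}
\end{proposition}
\begin{proof}
	The symmetric operators $(1+\tau\cB)^{-1} \in \mathcal{L}(V',V)$ depend smoothly on $\tau > 0$, with derivative $-(1+\tau\cB)^{-1} \cB (1+\tau\cB)^{-1}$. Since $u$ is absolutely continuous in $V'$, the function $(w,u)$ is absolutely continuous with derivative $2 \Re \langle \dot{u}, w \rangle - \dot{\tau} b(w,w)$. The quotient rule and the equation give
	\begin{align*}
		\norm{u}^2 \dot{R} & = 2 \Re \langle \dot{u}, w - Ru \rangle - \dot{\tau} b(w,w) \\
		& = 2 \Re a(u,z) - 2 \Re \langle f, z \rangle - \dot{\tau} b(w,w).
	\end{align*}
	Now $Ru = z + w$, so that
	\begin{equation*}
		R \, a(u,z) = a(z,z) + b(w,z) + (a-b)(w,z).
	\end{equation*}
	It remains to insert $b(w,z) = \norm{z}^2/\tau$ from Lemma~\ref{lem:algebra}\ref{item:cross}.
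\end{proof}

The defect $a - b$ in~\eqref{eq:identity} is applied to $w$ and not to $u$. For this reason we never need it to be uniformly small.

\section{Propagation of Frequency Bounds}\label{sec:propagation}

In this section we let the frozen form change finitely many times. The parameter $\tau$ decreases just fast enough to compensate both for these changes and for the defect.

\begin{definition}
	A \emph{step form} on $[s,t]$ is a family $(b(r))_{r \in [s,t]}$ of admissible forms that is constant on each of the intervals $[r_0,r_1), \ldots, [r_{k-2},r_{k-1}), [r_{k-1},r_k]$ of a partition $s = r_0 < \cdots < r_k = t$. Its \emph{variation} and its \emph{defect} are the functions
	\begin{equation*}
		W(r) \coloneqq \sum_{j \ge 1 \colon r_j \le r} \norm{\cB(r_j) - \cB(r_{j-1})}, \qquad D(r) \coloneqq \norm{\cA(r) - \cB(r)}.
	\end{equation*}
\end{definition}

\begin{proposition}\label{prop:propagation}
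	Let $u$ be a solution of~\eqref{eq:p} and $0 \le s < t \le T$ with $u(s) \in V \setminus \{0\}$ and $\int_s^t m^2 \le \delta/72$. Suppose that a step form on $[s,t]$ and a number $\tau_0 > 0$ satisfy
	\begin{equation}
		\label{eq:criterion}
		\frac{8}{\delta^2} \int_s^t e^{W(r)/\delta} D(r)^2 \d r \le \tau_0 \le \frac{1}{3M N(s)}.
	\end{equation}
	Then $u$ has no zero in $[s,t]$ and
	\begin{equation}
		\label{eq:frequency_bound}
		\int_s^t N(r) \d r \le \frac{4}{\delta} \Bigl( 1 + \frac{1}{\tau_0} \int_s^t e^{W(r)/\delta} \d r \Bigr).
	\end{equation}
\end{proposition}
\begin{proof}
	We set
	\begin{equation*}
		\tau(r) \coloneqq e^{-W(r)/\delta} \Bigl( \tau_0 - \frac{4}{\delta^2} \int_s^r e^{W/\delta} D^2 \Bigr).
	\end{equation*}
	By~\eqref{eq:criterion} we have $\tau \ge \frac12 \tau_0 e^{-W/\delta}$, and $\dot{\tau} = -4\delta^{-2} D^2$ between the points $r_j$. As long as $u(r) \neq 0$, let $R(r)$ be the resolvent quotient of $u(r)$ with respect to $\tau(r) b(r)$. By Lemma~\ref{lem:algebra}\ref{item:cross} and~\eqref{eq:criterion} we have $R(s) \ge 3/4$.

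	The function $R$ is right-continuous and can only jump upwards. Indeed, suppose that $\cB$ has a jump of norm $\Delta$ at $r_j$. Then $b(r_j) \le (1 + \Delta/\delta) b(r_{j-1})$ as quadratic forms, while $\tau$ is multiplied by $e^{-\Delta/\delta}$. So $\tau b$ does not increase, and Lemma~\ref{lem:algebra}\ref{item:monotone} applies.

	Let $t^*$ be the supremum of all $r \in (s,t]$ such that $u \neq 0$ and $R > 1/2$ on $[s,r]$. We estimate the terms of~\eqref{eq:identity} on $[s,t^*)$. For the defect, Young's inequality gives
	\begin{equation}
		\label{eq:defect}
		\abs{(a-b)(w,z)} \le D \norm{w}_V \norm{z}_V \le \frac{\delta}{4} \norm{z}_V^2 + \frac{D^2}{\delta^2} b(w,w).
	\end{equation}
	Next, Lemma~\ref{lem:algebra}\ref{item:pythagoras} yields $\norm{z} \le \frac12 \norm{u}$ and $\norm{w}_V \le \frac12 (\delta\tau)^{-1/2} \norm{u}$. Since $u = (z+w)/R$, it follows that
	\begin{equation}
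		\label{eq:u_in_v}
		\norm{u}_V \le 2 \norm{z}_V + (\delta \tau)^{-1/2} \norm{u}.
	\end{equation}
	Together with~\eqref{eq:lower_order} this shows
	\begin{equation}
		\label{eq:f_term}
		\begin{split}
			2 \abs{\langle f, z \rangle} & \le 4 m \norm{u} \norm{z}_V + 2 m (\delta\tau)^{-1/2} \norm{u} \norm{z} \\
			& \le \frac{\delta}{2} \norm{z}_V^2 + \frac{\norm{z}^2}{\tau} + \frac{9}{\delta} m^2 \norm{u}^2.
		\end{split}
	\end{equation}
	We insert~\eqref{eq:defect} and~\eqref{eq:f_term} into~\eqref{eq:identity} and use $2 \le 2/R \le 4$. The contribution of the last term of~\eqref{eq:defect} is compensated by $-\dot{\tau} b(w,w)$, and we arrive at
	\begin{equation*}
		\dot{R} \ge \delta \frac{\norm{z}_V^2}{\norm{u}^2} - \frac{9}{\delta} m^2.
	\end{equation*}
	We integrate this inequality, recalling that the jumps of $R$ are non-negative and that $\frac{9}{\delta} \int_s^t m^2 \le \frac18$. For $r < t^*$ we obtain
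	\begin{equation*}
		R(r) \ge \frac58 \qquad \text{and} \qquad \delta \int_s^r \frac{\norm{z}_V^2}{\norm{u}^2} \le 1 - \frac34 + \frac18 = \frac38.
	\end{equation*}
	By~\eqref{eq:u_in_v} we have $N \le 8 \norm{z}_V^2/\norm{u}^2 + 2/(\delta\tau)$. Hence $\int_s^{t^*} N$ is at most the right hand side of~\eqref{eq:frequency_bound}. Now~\eqref{eq:energy} shows that $u(t^*) \neq 0$, and consequently $R(t^*) \ge 5/8$. By right-continuity this is only possible if $t^* = t$.
\end{proof}

\begin{remark}
	Suppose that $b$ consists of the means of $a$ over intervals of length $h$. Then $h^{-1} \int D^2$ is controlled by the part $\abs{t-s} \le h$ of the double integral that defines the $\dot{W}^{1/2,2}$-seminorm of $\cA$. This is the critical quantity for maximal regularity in~\cite{Fac18}. The additional obstruction to backward uniqueness is the weight $e^{W/\delta}$.
\end{remark}

\section{Backward Uniqueness Results under Integrated Regularity in Time}

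We now construct step forms for which the left hand side of~\eqref{eq:criterion} is arbitrarily small.

\begin{definition}
	A \emph{modulus} is a non-decreasing function $\mu\colon (0,\infty) \to (0,\infty)$ for which $\mu(h)/h$ is non-increasing. For $q \in [1,\infty]$ we say that $a$ has the \emph{$L^q$-modulus} $\mu$ if
	\begin{equation*}
		\bigl\lVert t \mapsto \norm{\cA(t+h) - \cA(t)} \bigr\rVert_{L^q(0,T-h)} \le \mu(h) \qquad \text{for all } h \in (0,T).
	\end{equation*}
\end{definition}

Every positive concave non-decreasing function is a modulus. It is convenient to discretize~\eqref{eq:oq}. For $n \ge 0$ put
\begin{equation}
	\label{eq:cn}
	\eta_n \coloneqq 2^{-2^n}, \qquad c_n \coloneqq \frac{2^n \eta_n}{\mu(\eta_n)}.
\end{equation}
The interval $[\eta_{n+1},\eta_n]$ has measure $\log 2$ with respect to $\d h/(h \abs{\log h})$. On it, the function $h\abs{\log h}/\mu(h)$ lies between $\frac12 c_{n+1} \log 2$ and $2c_n \log 2$. Hence~\eqref{eq:oq} holds if and only if $(c_n) \notin \ell^{q'}$.

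\begin{lemma}\label{lem:approximation}
	Suppose that $a$ has an $L^q$-modulus $\mu$ satisfying~\eqref{eq:oq}. There is $n_* = n_*(\delta,M)$ with the following property. For each $n_0 \ge n_*$ there is $n_1 \ge n_0$ such that every interval $[s,t] \subset [0,T]$ carries a step form with
	\begin{equation*}
		e^{W/\delta} \le \eta_{n_1}^{-1/2} \qquad \text{and} \qquad \frac{8}{\delta^2} \int_s^t e^{W/\delta} D^2 \le \eta_{n_0}^{1/4}.
	\end{equation*}
	The number $n_1$ depends only on $n_0$, $T$, $\delta$, $q$ and $\mu$, and is non-decreasing in $n_0$. If $q > 1$ and $\mu(h) = O(h \abs{\log h})$ as $h \downarrow 0$, then $n_1 - n_0$ is bounded.
\end{lemma}
\begin{proof}
	Let $\kappa = \delta/16$. If $q > 1$, let $n_1$ be minimal with $\sum_{n=n_0}^{n_1} (\kappa c_n)^{q'} \ge T$. We split $[s,t]$ into consecutive and possibly empty intervals $J_{n_0}, \ldots, J_{n_1}$ with
	\begin{equation}
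		\label{eq:blocks}
		\abs{J_n}^{1/q'} \le \kappa c_n.
	\end{equation}
	If $q = 1$, let $n_1 \ge n_0$ be minimal with $\kappa c_{n_1} \ge 1$, take $J_{n_1} = [s,t]$ and leave the other intervals empty. Then~\eqref{eq:blocks} holds for $n = n_1$ with the convention $\abs{J}^0 = 1$. In both cases $n_1$ exists because $(c_n) \notin \ell^{q'}$. The claims on $n_1$ are clear, as $\mu(h) = O(h\abs{\log h})$ means that $\inf_n c_n > 0$.

	Divide each non-degenerate $J_n$ into $\lceil \abs{J_n}/\eta_n \rceil$ cells of equal length $h \le \eta_n$. If there is more than one cell, then $h \ge \eta_n/2$. On each cell let $b$ be the mean of $a$ over this cell, which is an admissible form. By Hölder's inequality and~\eqref{eq:blocks}, the norms of the jumps of $\cB$ in the interior of $J_n$ add up to at most
	\begin{equation*}
		\frac{1}{h} \int_{J_n \cap (J_n - h)} \norm{\cA(r+h) - \cA(r)} \d r \le \abs{J_n}^{1/q'} \frac{\mu(h)}{h} \le 2 \kappa c_n \frac{\mu(\eta_n)}{\eta_n} = 2^{n+1} \kappa.
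	\end{equation*}
	In the same way, using $D \le M$,
	\begin{equation*}
		\int_{J_n} D^2 \le \frac{2M}{h} \int_0^h \int_{J_n \cap (J_n - y)} \norm{\cA(r+y) - \cA(r)} \d r \d y \le 2M \kappa \, 2^n \eta_n.
	\end{equation*}
	A jump from one interval $J_n$ to the next has norm at most $M$. Hence on $J_n$ we have
	\begin{equation*}
		\frac{W}{\delta} \le \frac{2^{n+2}\kappa + Mn}{\delta} = 2^{n-2} + \frac{Mn}{\delta} \le 2^{n-1} \log 2,
	\end{equation*}
	provided that $n_*$ is large. This means that $e^{W/\delta} \le \eta_n^{-1/2}$ on $J_n$. Therefore, after enlarging $n_*$,
	\begin{equation*}
		\frac{8}{\delta^2} \int_s^t e^{W/\delta} D^2 \le \frac{M}{\delta} \sum_{n \ge n_0} 2^n \eta_n^{1/2} \le \eta_{n_0}^{1/4}. \qedhere
	\end{equation*}
\end{proof}

\begin{proposition}\label{prop:local}
	Suppose that $a$ has an $L^q$-modulus $\mu$ satisfying~\eqref{eq:oq}. There is a non-decreasing function $F\colon [0,\infty) \to [0,\infty)$, depending only on $T$, $\delta$, $M$, $q$ and $\mu$, with the following property. Let $u$ be a solution of~\eqref{eq:p} and $0 \le s < t \le T$ with $u(s) \in V \setminus \{0\}$ and $\int_s^t m^2 \le \delta/72$. Then $u$ has no zero in $[s,t]$ and
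	\begin{equation*}
		\int_s^t N(r) \d r \le F(N(s)).
	\end{equation*}
	If $q > 1$ and $\mu(h) = O(h\abs{\log h})$, then $F$ grows at most polynomially.
\end{proposition}
\begin{proof}
	For $\Lambda \ge 0$ let $n_0 \ge n_*$ be minimal with $3M\Lambda \eta_{n_0}^{1/4} \le 1$. With $n_1$ from Lemma~\ref{lem:approximation} we put
	\begin{equation*}
		F(\Lambda) \coloneqq \frac{4}{\delta} \bigl( 1 + T \eta_{n_1}^{-3/4} \bigr).
	\end{equation*}
	For $\Lambda = N(s)$, the step form of that lemma satisfies~\eqref{eq:criterion} with $\tau_0 = \eta_{n_0}^{1/4}$. So the first assertion follows from Proposition~\ref{prop:propagation}. By minimality, $\eta_{n_0}^{-1} \le \eta_{n_*}^{-1} + (3M\Lambda)^8$. Since $\eta_{n_1} = \eta_{n_0}^{2^{n_1 - n_0}}$, the function $F$ is polynomially bounded whenever $n_1 - n_0$ is bounded.
\end{proof}

We come to our main result.

\begin{theorem}\label{thm:bu}
	Let $q \in [1,\infty]$ and $m \in L^2(0,T)$, and let $a$ be a non-autonomous admissible form with an $L^q$-modulus that satisfies~\eqref{eq:oq}. If $u$ is a solution of~\eqref{eq:p} with $u(T) = 0$, then $u = 0$ on $[0,T]$.
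\end{theorem}
\begin{proof}
	We show that $u(r) \neq 0$ implies that $u$ has no zero in $[r,T]$. Otherwise let $t$ be the first zero after $r$. We have $u(s) \in V \setminus \{0\}$ for almost every $s \in (r,t)$, and we choose such an $s$ with $\int_s^t m^2 \le \delta/72$. Then Proposition~\ref{prop:local} gives $u(t) \neq 0$, a contradiction.
\end{proof}

The argument is quantitative and also gives conditional stability.

\begin{theorem}\label{thm:stability}
	Under the assumptions of Theorem~\ref{thm:bu} let $s \in (0,T)$. There is a non-decreasing function $\Psi\colon [0,\infty) \to [0,\infty)$, depending only on $s$, $T$, $\delta$, $M$, $m$, $q$ and $\mu$, such that every solution of~\eqref{eq:p} with $u(0) \neq 0$ satisfies
	\begin{equation}
		\label{eq:stability}
		\log \frac{\norm{u(0)}}{\norm{u(T)}} \le \Psi \Bigl( \log_+ \frac{\norm{u(0)}}{\norm{u(s)}} \Bigr).
	\end{equation}
	If $q > 1$ and $\mu(h) = O(h\abs{\log h})$, then there are $C \ge 1$ and $\alpha \in (0,1]$, with the same dependence, such that
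	\begin{equation}
		\label{eq:log_stability}
		\norm{u(s)} \le C \norm{u(0)} \exp \Bigl( -\frac{1}{C} \Bigl( \log_+ \frac{\norm{u(0)}}{\norm{u(T)}} \Bigr)^{\alpha} \Bigr).
	\end{equation}
\end{theorem}
\begin{proof}
	By the previous proof $u$ has no zero, so that $N \in L^1(0,T)$. Choose points $0 \le t_0 < t_1 = s < t_2 < \cdots < t_k = T$ with $\int_{t_{i-1}}^{t_{i+1}} m^2 \le \delta/72$ for $1 \le i < k$, and put $I_i = \int_{t_{i-1}}^{t_i} N$. There is $r \in (t_{i-1},t_i)$ with $u(r) \in V$ and $N(r) \le I_i/(t_i - t_{i-1})$. Proposition~\ref{prop:local} on $[r,t_{i+1}]$ gives
	\begin{equation*}
		I_{i+1} \le F \Bigl( \frac{I_i}{t_i - t_{i-1}} \Bigr).
	\end{equation*}
	Hence $\int_0^T N$ is bounded by a non-decreasing function of $\int_0^s N$, and this function is polynomially bounded if $F$ is. Write $L(t) = \log(\norm{u(0)}/\norm{u(t)})$. By~\eqref{eq:energy},
	\begin{equation*}
		\int_0^s N \le C (1 + L(s)_+), \qquad L(T) \le C \Bigl( 1 + \int_0^T N \Bigr), \qquad L(s) \ge -C.
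	\end{equation*}
	This proves~\eqref{eq:stability}. In the polynomial case we obtain $L(T)_+ \le C(1 + L(s)_+)^{1/\alpha}$ for some $\alpha \in (0,1]$. Together with $L(s) \ge -C$ this is~\eqref{eq:log_stability}.
\end{proof}

For $q = \infty$, the bound~\eqref{eq:log_stability} has the form obtained in~\cite{DP09,DJPr15} for coefficients that are regular in space.

\begin{example}
	Let $\mu(h) = h \abs{\log h} (\log \abs{\log h})^{\theta}$ for small $h$. Then $c_n$ is comparable to $n^{-\theta}$. For $q > 1$, condition~\eqref{eq:oq} therefore holds if and only if $\theta \le 1 - 1/q$. For $q = 1$ it holds if and only if $\theta < 0$.

	A form of bounded variation has the $L^1$-modulus $Ch$. For a discontinuous example beyond this class, let $\cA(t) = \cA_0 + g(t) \cA_1$ be admissible, where $g$ equals $\epsilon_j$ on $[T - 4^{-j}, T - \frac12 4^{-j}]$ for $j \ge 1$ and vanishes elsewhere. If $\epsilon_j \to 0$, however slowly, then $C \sum_j \abs{\epsilon_j} \min(h,4^{-j}) = o(h \abs{\log h})$ is an $L^1$-modulus and Theorem~\ref{thm:bu} applies.
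\end{example}

\section{Backward Uniqueness for Elliptic Operators}

Let $\Omega \subset \IR^d$ be an arbitrary open set and $V$ a closed subspace of $H^1(\Omega)$ that contains $H_0^1(\Omega)$. This includes Dirichlet, Neumann and mixed boundary conditions. A function $u \in C([0,T];L^2(\Omega)) \cap L^2(0,T;V)$ is a \emph{weak solution} of~\eqref{eq:model} if for all $v \in V$
\begin{equation*}
	\frac{d}{dt} \int_\Omega u \overline{v} + \int_\Omega (A \nabla u + \gamma u) \cdot \overline{\nabla v} + \int_\Omega (\beta \cdot \nabla u + \rho u) \overline{v} = 0
\end{equation*}
in the sense of distributions on $(0,T)$.

\begin{theorem}\label{thm:elliptic}
	Let $A$, $\beta$, $\gamma$ and $\rho$ be measurable on $(0,T) \times \Omega$ and assume the following.
	\begin{enumerate}
		\item The matrices $A(t,x)$ are Hermitian with $\delta \abs{\xi}^2 \le A(t,x) \xi \cdot \overline{\xi} \le M \abs{\xi}^2$ for all $\xi$.
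		\item The functions $\norm{\beta(t,\cdot)}_\infty$, $\norm{\gamma(t,\cdot)}_\infty$ and $\norm{\rho(t,\cdot)}_\infty$ belong to $L^2(0,T)$.
		\item For some $q \in [1,\infty]$ and some modulus $\mu$ satisfying~\eqref{eq:oq} one has
		\begin{equation}
			\label{eq:coefficient_modulus}
			\bigl\lVert t \mapsto \norm{A(t+h,\cdot) - A(t,\cdot)}_{\infty} \bigr\rVert_{L^q(0,T-h)} \le \mu(h) \qquad \text{for all } h \in (0,T).
		\end{equation}
	\end{enumerate}
	Then every weak solution of~\eqref{eq:model} with $u(T) = 0$ vanishes identically, and the estimates of Theorem~\ref{thm:stability} hold in $L^2(\Omega)$.
\end{theorem}
\begin{proof}
	Take $H = L^2(\Omega)$ and
	\begin{equation*}
		a(t;u,v) = \int_\Omega A(t,\cdot) \nabla u \cdot \overline{\nabla v} + \delta \int_\Omega u \overline{v}.
	\end{equation*}
	This is a non-autonomous admissible form with $\norm{\cA(t) - \cA(s)} \le \norm{A(t,\cdot) - A(s,\cdot)}_\infty$. For a weak solution, the term containing $\gamma$ belongs to $L^2(0,T;V')$ and the other lower order terms belong to $L^1(0,T;H)$. Inequality~\eqref{eq:lower_order} holds with $m = \delta + \norm{\beta}_\infty + \norm{\gamma}_\infty + \norm{\rho}_\infty$. So Theorems~\ref{thm:bu} and~\ref{thm:stability} apply.
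\end{proof}

\begin{remark}
	If $\Omega$ is a bounded Lipschitz domain, we may add a Robin term $\int_{\partial\Omega} \sigma u \overline{v}$ with $\sigma \in L^\infty((0,T) \times \partial\Omega)$, without any regularity in time. Indeed, the trace inequality $\norm{v}_{L^2(\partial\Omega)}^2 \le C \norm{v}_V \norm{v}$ shows that this term satisfies~\eqref{eq:lower_order}. The proof also applies to symmetric systems that satisfy a Gårding inequality uniformly in time.
\end{remark}

\section{Applications to Quasilinear Equations}\label{sec:quasilinear}

The difference of two solutions of a quasilinear equation solves a linear equation that contains a rough term in divergence form. Condition~\eqref{eq:lower_order} allows such terms. In this section all functions are real-valued, and $\Omega$ and $V$ are as above.

\begin{theorem}
	Let $A(x,y)$ be symmetric, bounded, uniformly elliptic, measurable in $x \in \Omega$ and uniformly Lipschitz in $y \in \IR$. Let $g(t,x,y,\xi)$ be measurable and uniformly Lipschitz in $(y,\xi)$, with $g(\cdot,\cdot,0,0) \in L^2((0,T) \times \Omega)$. Let $u_1, u_2 \in C([0,T];L^2(\Omega)) \cap L^2(0,T;V)$ be weak solutions of
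	\begin{equation*}
		\partial_t u - \divv(A(x,u) \nabla u) = g(t,x,u,\nabla u).
	\end{equation*}
	Suppose that $\norm{\nabla u_2(t)}_\infty$ belongs to $L^2(0,T)$ and that~\eqref{eq:coefficient_modulus} holds with $u_1$ in place of $A$, for some $q \in [1,\infty]$ and some modulus satisfying~\eqref{eq:oq}. If $u_1(T) = u_2(T)$, then $u_1 = u_2$.
\end{theorem}
\begin{proof}
	The difference $u = u_1 - u_2$ is a weak solution of~\eqref{eq:model} with the matrix $A(x,u_1(t,x))$, which satisfies~\eqref{eq:coefficient_modulus} with a multiple of $\mu$. Here $\gamma$ is defined by $\gamma u = (A(x,u_1) - A(x,u_2)) \nabla u_2$ and $\gamma = 0$ where $u = 0$, so that $\abs{\gamma} \le C \abs{\nabla u_2}$. The bounded coefficients $\beta$ and $\rho$ come from the difference quotients of $g$. Now apply Theorem~\ref{thm:elliptic}.
\end{proof}

\section{Sharpness of the Osgood Conditions}\label{sec:sharpness}

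We show that~\eqref{eq:oq} cannot be weakened for any $q$. As in the last section of~\cite{Fac18}, we prescribe the solution and fit the coefficients to it. The mechanism is that of~\cite{Pli63,Mil74,Man98}: the solution is passed from one Fourier mode to a higher one infinitely often. For $q = \infty$, examples of this kind can be found in~\cite{Man98,DP05}. Throughout this section $\Omega = (0,\pi)^2$ and $V = H^1(\Omega)$. We begin with a single transition.

\begin{lemma}\label{lem:transition}
	Let $k < l$ be positive integers, $\epsilon \in (0,1)$ and $h > 0$ with $l \le (1+2\epsilon)k$ and $\epsilon h k^2 \ge 1$. There is a smooth real symmetric matrix $A$ on $[0,h] \times \overline{\Omega}$ that equals $\Id$ near $t = 0$ and $t = h$ and satisfies
	\begin{equation*}
		\norm{A - \Id}_\infty + h \norm{\partial_t A}_\infty \le C \epsilon
	\end{equation*}
	with an absolute constant $C$, for which the following holds. The equation $\partial_t u = \divv(A \nabla u)$ with vanishing conormal derivative has a smooth solution
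	\begin{equation*}
		u(t,x) = e^{-\Phi(t)} \bigl( \cos \theta(t) \cos kx_1 + \sin \theta(t) \cos lx_2 \bigr)
	\end{equation*}
	with $\Phi(0) = 0$, $k^2 \le \dot{\Phi} \le l^2$, $\theta(0) = 0$ and $\theta(h) = \pi/2$.
\end{lemma}
\begin{proof}
	Let $\varphi = \cos kx_1$, $\psi = \cos lx_2$, $E_1 = \diag(k^{-2},0)$, $E_2 = \diag(0,l^{-2})$ and
	\begin{equation*}
		S = - \begin{pmatrix} k^{-2} \varphi \psi & 2 (kl)^{-1} \sin kx_1 \sin lx_2 \\ 2 (kl)^{-1} \sin kx_1 \sin lx_2 & l^{-2} \varphi \psi \end{pmatrix}.
	\end{equation*}
	Then
	\begin{equation*}
		S \nabla \varphi = \bigl( k^{-1} \sin kx_1 \cos kx_1 \cos lx_2, \; 2 l^{-1} \sin^2 kx_1 \sin lx_2 \bigr),
	\end{equation*}
	so that $\divv(S\nabla\varphi) = \psi$. By symmetry, $\divv(S \nabla \psi) = \varphi$. Moreover, $\divv(E_1 \nabla \varphi) = -\varphi$, $\divv(E_2 \nabla \psi) = -\psi$ and $E_1 \nabla \psi = E_2 \nabla \varphi = 0$. All these vector fields have vanishing normal component on $\partial\Omega$. For $P(\theta) = \cos 2\theta \, S + \sin 2\theta \, (E_1 - E_2)$ the addition formulas give
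	\begin{equation}
		\label{eq:rotation}
		\divv \bigl( P(\theta) \nabla (\varphi \cos\theta + \psi \sin\theta) \bigr) = -\varphi \sin\theta + \psi \cos\theta.
	\end{equation}

	Fix a smooth function $\chi\colon [0,1] \to [0,1]$ that vanishes near the endpoints and equals $1$ on $[\frac13,\frac23]$. Fix also a smooth function $\vartheta$ that equals $0$ on $[0,\frac13]$ and $\pi/2$ on $[\frac23,1]$. We put $\theta(t) = \vartheta(t/h)$ and
	\begin{equation*}
		A = \Id + \chi(t/h) (l^2 - k^2) E_1 + \dot{\theta} P(\theta).
	\end{equation*}
	Let $\dot{\Phi} = k^2 + \chi(t/h)(l^2 - k^2)$ on $[0,h/3]$ and $\dot{\Phi} = l^2$ afterwards. On the first and on the last third of $[0,h]$ only one mode is present, and the equation is immediate. On the middle third both $\varphi$ and $\psi$ are eigenfunctions of $-\divv((\Id + (l^2-k^2)E_1) \nabla \cdot)$ with eigenvalue $l^2$, and the equation follows from~\eqref{eq:rotation}. Finally, the bound on $A$ holds because $l^2/k^2 - 1 \le 8\epsilon$ and $(hk^2)^{-1} \le \epsilon$.
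\end{proof}

\begin{theorem}\label{thm:sharp}
	Let $q \in [1,\infty]$ and $T > 0$, and let $\mu$ be a modulus that violates~\eqref{eq:oq}. There is a continuous real symmetric matrix $A$ on $[0,T] \times \overline{\Omega}$ with $\norm{A - \Id}_\infty \le \frac12$ that satisfies~\eqref{eq:coefficient_modulus} with a constant multiple of $\mu$, and for which $\partial_t u = \divv(A \nabla u)$ has a weak solution with $u(0) \neq 0$ and $u(T) = 0$.
\end{theorem}
\begin{proof}
	By assumption the sequence $(c_n)$ from~\eqref{eq:cn} lies in $\ell^{q'}$. We first replace it by a slowly varying majorant. If $q > 1$, let
	\begin{equation*}
		\tilde{c}_n = \sum_{j \ge 0} 2^{-\abs{n-j}/2} c_j \qquad \text{and} \qquad T_n = \tilde{c}_n^{\,q'}.
	\end{equation*}
	If $q = 1$, let $\tilde{c}_n = \sup_j c_j$ and $T_n = 2^{-n}$. In both cases we have, with constants independent of $n$,
	\begin{equation}
		\label{eq:envelope}
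		c_n \le \tilde{c}_n, \quad \tilde{c}_{n+1} \le \sqrt{2} \, \tilde{c}_n, \quad T_n^{-1/q'} \le \frac{C}{\tilde{c}_n}, \quad T_n \ge 2^{-C(n+1)}, \quad \sum_n T_n < \infty.
	\end{equation}

	Let $n_0$ be large. We place consecutive intervals $J_n$ of length $T_n$, $n \ge n_0$, starting at $0$. They accumulate at a time $T^* \le T$. During $J_n$ we move from the wave number $\eta_n^{-2}$ to the wave number $\eta_{n+1}^{-2} = \eta_n^{-4}$ by the steps
	\begin{equation*}
		k \mapsto l = \min \bigl\{ \lceil (1+\eta_n) k \rceil, \eta_{n+1}^{-2} \bigr\}.
	\end{equation*}
	As $k \ge \eta_n^{-2}$, each step satisfies $l \le (1 + 2\eta_n)k$, and all but the last satisfy $l \ge (1+\eta_n)k$. Hence the number $\nu_n$ of steps is comparable to $2^n/\eta_n$. Each step is given the time $h_n = T_n/\nu_n$. By~\eqref{eq:envelope}, for large $n_0$,
	\begin{equation*}
		\eta_n h_n k^2 \ge C^{-1} 2^{-n} T_n \eta_n^{-2} \ge 1.
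	\end{equation*}
	So we can carry out each step by Lemma~\ref{lem:transition} with $\epsilon = \eta_n$, exchanging the roles of $x_1$ and $x_2$ after every step. We concatenate the coefficients and the solutions, continuing $\Phi$ continuously. On $[T^*,T]$ we put $A = \Id$ and $u = 0$. Since $\norm{A - \Id}_\infty \le C\eta_n$ on $J_n$, the matrix $A$ is continuous, and $\norm{A - \Id}_\infty \le \frac12$ for large $n_0$.

	In each step $\Phi$ increases by at least $k^2 h_n \ge 1$. Thus $\Phi(t) \to \infty$ and $u(t) \to 0$ in $L^2(\Omega)$ as $t \uparrow T^*$. Further, $\norm{u}_V^2 \le C \dot{\Phi} e^{-2\Phi}$, which is integrable on $(0,T^*)$. Hence $u$ is a weak solution on $[0,T]$ with $u(0) \neq 0$ and $u(T) = 0$.

	It remains to check~\eqref{eq:coefficient_modulus}. Write $A - \Id = \sum_{j \ge n_0} A_j$, where $A_j$ is smooth and supported in $J_j$. In the norm of $L^q(\IR;L^\infty(\Omega))$ we have
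	\begin{equation*}
		\norm{A_j} \le C \eta_j \qquad \text{and} \qquad \norm{\partial_t A_j} \le C \frac{\eta_j}{h_j} T_j^{1/q} \le C 2^j T_j^{-1/q'} \le C \frac{2^j}{\tilde{c}_j}.
	\end{equation*}
	By~\eqref{eq:envelope} the numbers $2^j/\tilde{c}_j$ increase at least geometrically. For $h \in (\eta_{n+1},\eta_n]$ with $n \ge n_0$ we use the second bound for $j \le n$ and the first for $j > n$. This gives
	\begin{equation*}
		\norm{A(\cdot + h) - A(\cdot)} \le C h \frac{2^n}{\tilde{c}_n} + C \eta_{n+1} \le C h \frac{\mu(\eta_n)}{\eta_n} + Ch \le C \mu(h),
	\end{equation*}
	because $\mu(h)/h$ is non-increasing. For $h > \eta_{n_0}$ the estimate follows from the boundedness of $A$.
\end{proof}

Condition~\eqref{eq:oq} does not change if $\mu$ is multiplied by a constant. Hence, by Theorems~\ref{thm:bu}, \ref{thm:elliptic} and~\ref{thm:sharp}, backward uniqueness holds for all admissible forms with $L^q$-modulus $O(\mu)$ if and only if $\mu$ satisfies~\eqref{eq:oq}. The same is true for the class of real symmetric operators in divergence form in any dimension $d \ge 2$, since one can add dummy variables to the example. We do not know whether the condition is necessary in dimension one.

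\end{document}
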